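# Absence of Quantum Melting of Dilute Domain Walls in Two Dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dilute arrays of striped domain walls are studied at zero temperature, with no mean-field or harmonic treatment of the interaction between walls. Momoi predicted that quantum dislocations melt such arrays at large wall spacing $l$. We prove the opposite in a lattice model of elastic strings with hard cores and dislocation loops of all shapes and sizes. If the core action exceeds an absolute constant, the loop-size distribution decays exponentially, uniformly as $l\to\infty$, and the ground state is not a stripe liquid. For hard-core strings without dislocations, we determine the pressure and the steric zero-point energy of the infinite array up to constant factors. Both are of order $l^{-3/4}e^{-\sqrt\pi\,l}$ in natural units, which disproves the stretched-exponential law proposed for this system. We also prove that this array has crystalline order, with mean-square displacement asymptotic to $l/(4\sqrt\pi)$.

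## I. Introduction

Close to a commensurate-incommensurate (C-IC) transition, a two-dimensional system accommodates its misfit in a dilute array of domain walls. Such stripes occur in atoms adsorbed on graphite and in doped antiferromagnets. At positive temperature, and when the number $Q$ of degenerate domains is small, dislocations melt a sufficiently dilute array [1]. Whether zero-point motion does the same at $T=0$ has been disputed.

Zaanen [2] argued that hard-core quantum strings always solidify. His self-consistent harmonic theory gives a compression modulus $\exp(-\mathrm{const}\cdot l^{2/3})$. Momoi [3] objected that dislocations are lines in space-time and carry quantum entropy. He mapped the stripes onto an anisotropic three-dimensional XY model and assumed that order requires the geometric mean of its couplings to be large. He concluded that a stripe liquid borders the C-IC transition for every finite wall mass.

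The steric force entering these arguments has also remained unsettled. For one string between flat barriers, simulations were interpreted as supporting a stretched exponential [4], and a Gaussian law for the gap has been proposed [5]. The interaction of two finite strings was recently obtained from counting statistics [6]. Rigorous work gives a simple exponential for one Gaussian surface between barriers [7], and the $\log\log$ term in the entropic repulsion of one surface from a floor [8]. These results do not treat an infinite array in which every wall moves. Rigidity of non-crossing surfaces has been studied in the related setting of sloped height functions [9], also with chessboard estimates. Order in the presence of dislocation lines has been proved for harmonic elasticity [10], but those proofs use a Gaussian background and do not admit a hard core.

In this paper we treat the many-wall problem directly. Our main result (Theorem 1) is that dislocations do not proliferate as $l\to\infty$ and that no stripe liquid appears. It assumes that the core action exceeds a constant independent of $l$, as it does for heavy walls. For the hard-core gas without dislocations we also obtain the equation of state (Theorem 2) and prove long-range order (Theorem 3).

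Section II contains these results and their proofs, with three technical estimates deferred to the appendices. Section III draws the consequences for the phase diagram, including power-law interactions. Section IV discusses what remains open.

## II. Striped domain walls

Throughout, $C$ and $c$ denote positive absolute constants that may change from line to line. We write $X\asymp Y$ for $cY\le X\le CY$, and $\|X\|=\langle X^2\rangle^{1/2}$.

### A. Action of hard-core stripes with dislocations

Each wall is a string with mass $m$ per unit length and stiffness $\gamma$. We put the coordinate along the wall and the rescaled time $\tau\sqrt{\gamma/m}$ on a square lattice, whose spacing $a$ is the ultraviolet cutoff of Refs. [2,3]. Actions are measured in units of $\hbar$, and transverse positions in units of $\hbar^{1/2}(m\gamma)^{-1/4}$.

Let $\Lambda$ be a torus with $V=L^2$ sites, where $L$ is a power of two. An even number $N$ of walls have positions $\phi_j(v)$, $v\in\Lambda$, and gaps $d_j=\phi_{j+1}-\phi_j$. We close the array by $\phi_{N+1}=\phi_1+\mathcal L$ and integrate over the total width $\mathcal L$. At pressure $p>0$ the action without dislocations is

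$$
S_0=\sum_j\Big\{\frac12\sum_{\langle vw\rangle}[\phi_j(v)-\phi_j(w)]^2+\sum_v\big[W(d_j(v))+p\,d_j(v)\big]\Big\}. \tag{1}
$$

The repulsion $W$ is nonnegative, and $W(d)=\infty$ for $d<0$.

At a dislocation $Q$ walls end together. Positions are therefore defined only modulo the Burgers vector $b=Ql$. We replace $\phi_j(v)$ by $\theta_j(v)\in\mathbb R/b\mathbb Z$. Each oriented bond $e$ of the three-dimensional lattice of points $(j,v)$ carries a real strain

$$
A_e\equiv\theta(e_+)-\theta(e_-)\pmod b .
$$

Bonds inside a wall are called *wall bonds*. Bonds from $(j,v)$ to $(j+1,v)$ are called *gap bonds*. The dislocation charge of a plaquette $f$ is the integer $q_f=b^{-1}\sum_{e\in\partial f}A_e$. The action is

$$
S=\frac12\sum_{\text{wall bonds}}A_e^2+\sum_{\text{gap bonds}}\big[W(A_e)+pA_e\big]+\epsilon\sum_f|q_f| . \tag{2}
$$

We integrate over $\theta$ and sum over all admissible $A$. On the bonds that close the array the congruence includes $\mathcal L$. Our estimates for (2) hold at each fixed $\mathcal L$.

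Setting $q=0$ gives back (1), apart from sectors that wind around the torus. Equation (2) has the same dislocations as Ref. [3], but retains the true repulsion in place of a harmonic spring. For a core energy $E_{\rm c}$, the core action is $\epsilon=E_{\rm c}a\sqrt{m/\gamma}/\hbar$. We assume that $W(d)\le1$ for $d\ge b$. For large $l$ this covers exponential and power-law repulsion between neighboring walls.

The hard core destroys reflection positivity across the walls, but reflections of $\Lambda$ remain available. They give two inequalities (Appendix A). First, for real numbers $h_e$ on wall bonds,

$$
\Big\langle \exp\sum_e h_eA_e\Big\rangle\le\exp\Big(\frac12\sum_eh_e^2\Big). \tag{3}
$$

Second, for each elementary square $\square$ of $\Lambda$, let $F_\square\ge0$ be a reflection-symmetric function of the variables above $\square$. Write $F_\square(\square')$ for its translate to $\square'$. Then

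$$
\Big\langle\prod_\square F_\square\Big\rangle\le\prod_\square\Big\langle\prod_{\square'}F_\square(\square')\Big\rangle^{1/V}. \tag{4}
$$

### B. Criterion for quantum melting

By a *ground state* we mean any subsequential limit, as $N,L\to\infty$, of the joint law of $\theta$, the wall strains and the charges. The moment bounds below guarantee that such limits exist. They are invariant under translations of $v$ and under the rigid displacement $\theta\to\theta+\text{const}$.

A *liquid* is a state with these invariances and a finite correlation length $\xi$. More precisely, let $F$ and $F'$ be observables bounded by one, supported within distance $r$ of two points of a wall separated by $v$. We require

$$
|\mathrm{Cov}(F,F')|\le \text{const}\cdot r^{k}e^{-|v|/\xi}\qquad(|v|\ge4r)
$$

for some fixed $k$. The disordered phase proposed in Ref. [3] is of this kind.

Two charged plaquettes are adjacent if they are faces of one cube. A connected set of charged plaquettes that cannot be enlarged is a *dislocation network*.

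**Theorem 1.** *There is an absolute constant $\epsilon_0$ such that the following holds in every ground state whenever $\epsilon_0\le\epsilon\le b$ and $pb\le1$.*

*(a) Any $n$ given plaquettes are all charged with probability at most $(Ce^{-\epsilon/8})^n$. A given plaquette belongs to a network of at least $n$ plaquettes with probability at most $e^{-n}$.*

*(b) Let $\eta$ be the wall strain with the slip caused by these networks removed, as defined in (9). Either its covariance along a wall is not $O(|v|^{-2-\delta})$ for any $\delta>0$, or there is long-range positional order along the wall.*

*In particular, the ground state is not a liquid.*

In the dilute limit $b\to\infty$ and $pb\to0$. The hypotheses are then satisfied for every fixed $\epsilon\ge\epsilon_0$.

*Proof.* We take $\epsilon_0\ge4$ and treat the two orientations of dislocation lines in turn.

*Step 1: screw segments.* Let $\mathcal F$ be a set of $n$ plaquettes lying inside walls. Choose signs $s_f$, and let $h$ be $b/8$ times the signed sum of the boundaries of these plaquettes. Each wall bond borders two such plaquettes at most, so $\sum h_e^2\le8n(b/8)^2$. If $s_fq_f\ge1$ on $\mathcal F$, then $\sum h_eA_e\ge nb^2/8$. Applying (3) and summing over the signs gives

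$$
\mathrm{Prob}(q_f\neq0\text{ on }\mathcal F)\le\big(2e^{-b^2/16}\big)^n. \tag{5}
$$

*Step 2: edge segments.* Fix $\theta$ and all wall strains. The different gaps are then independent. In gap $j$, write $y_v$ for the strain of the gap bond at $v$. The plaquette above the bond $e=vw$ has charge

$$
bq_e=y_w-y_v-D_e,\qquad D_e=A_{j+1,e}-A_{j,e}.
$$

Let $z(\epsilon)$ be the conditional partition function of this gap.

A configuration is determined by $y$ at one site and by $q_e$ on a spanning tree of $\Lambda$. All other Boltzmann factors are at most one. Hence, for large $L$,

$$
z(\epsilon/2)\le(1-e^{-pb})^{-1}[\coth(\epsilon/4)]^{V-1}\le C^V .
$$

For a lower bound, take $s\in[b,2b)$ and choose each $y_v$ to be its admissible value in $[s,s+b)$. Then $W(y_v)+py_v\le4$, and

$$
q_e=-\big\lfloor (y_v-s+D_e)/b\big\rfloor .
$$

If $s$ is uniformly distributed, $y_v-s$ is uniform on $[0,b)$. The mean of $|q_e|$ is then exactly $|D_e|/b$. For some $s$ we therefore have $\sum|q_e|\le\sum|D_e|/b$. Since $\epsilon\le b$,

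$$
z(\epsilon)\ge\exp\Big(-4V-\sum_e|D_e|\Big). \tag{6}
$$

The conditional mean of $\exp(\frac\epsilon2\sum_e|q_e|)$ is $z(\epsilon/2)/z(\epsilon)$. Thus, for any set $\mathcal T$ of gaps,

$$
\Big\langle\exp\Big(\frac\epsilon2\sum_{j\in\mathcal T}\sum_e|q_{j,e}|\Big)\Big\rangle
\le C^{V|\mathcal T|}\Big\langle\exp\sum_{j\in\mathcal T}\sum_e|D_{j,e}|\Big\rangle\le C^{V|\mathcal T|}. \tag{7}
$$

The last exponent involves at most $4V|\mathcal T|$ wall bonds, each with coefficient at most 2. The last inequality therefore follows from (3), after summing over signs.

Let $X_{j,\square}$ be the sum of $|q|$ over the four plaquettes of gap $j$ above the sides of $\square$. Each plaquette is counted by two squares. Equations (4) and (7) then give

$$
\Big\langle\exp\Big(\frac\epsilon4\sum_{(j,\square)\in\Gamma}X_{j,\square}\Big)\Big\rangle\le C^{|\Gamma|}
$$

for every set $\Gamma$. A set $\mathcal F$ of $n$ gap plaquettes is covered by at most $n$ pairs $(j,\square)$. Therefore

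$$
\mathrm{Prob}(q_f\ne0\text{ on }\mathcal F)\le\big(Ce^{-\epsilon/4}\big)^n. \tag{8}
$$

For a set containing both orientations, take the geometric mean of (5) and (8) and use $b^2/16\ge\epsilon/4$. This proves the first claim of (a). The second follows for large $\epsilon_0$, since at most $C^n$ connected sets of $n$ plaquettes contain a given one.

*Step 3: removal of the slip.* Every network $\mathcal C$ is finite, and charge is conserved on every cube. The total charge of $\mathcal C$ in the wall $j=0$ therefore vanishes.

Join each of its charges in that wall to the lexicographically first one, by a shortest dual path chosen by a fixed rule. This defines an integer bond field $n^{\mathcal C}$ whose curl equals the charge of $\mathcal C$ in the wall. Set

$$
\eta_e=A_e-b\sum_{\mathcal C}n_e^{\mathcal C}. \tag{9}
$$

The field $\eta$ is stationary and curl-free, and $\eta_e\equiv\theta(e_+)-\theta(e_-)\pmod b$.

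A charge $q_f$ contributes to $\eta_e$ only if its network has size at least $c\,\mathrm{dist}(f,e)$, and it then contributes at most $b|q_f|$. By (3), $A_e$ and these charges have moments of all orders. Together with (a), this shows that $\eta_e$ has moments of all orders.

Now keep only networks of diameter at most $r/4$, and truncate the result at magnitude $r$. We obtain an observable supported within distance $r$ of $e$. Its mean-square distance from $\eta_e$ decays faster than any power of $r$. Taking $r=|v|/4$ shows that in a liquid the covariance of $\eta$ decays faster than any power.

*Step 4: fast decay forces order.* Suppose the covariance of $\eta$ is $O(|v|^{-2-\delta})$. Its spectral density $\hat S_{\alpha\beta}(k)$ is then Hölder continuous. Put $z_\alpha=e^{ik_\alpha}-1$. Since the curl vanishes,

$$
|z_1|^2\hat S_{22}=|z_2|^2\hat S_{11}.
$$

Approaching $k=0$ along the two axes gives $\hat S_{11}(0)=\hat S_{22}(0)=0$. Consequently

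$$
\int d^2k\,\frac{\hat S_{11}(k)+\hat S_{22}(k)}{|z_1|^2+|z_2|^2}<\infty .
$$

The filter $\sum_\alpha\bar z_\alpha\hat\eta_\alpha/\sum_\alpha|z_\alpha|^2$, applied to $\eta-\langle\eta\rangle$, therefore defines a stationary square-integrable field $\zeta_v$. Its gradient is $\eta-\langle\eta\rangle$, and it is unchanged by rigid displacements. Define

$$
\Psi(v)=\exp\big[2\pi i(\theta_0(v)-\zeta_v)/b\big].
$$

By construction, $\Psi(v)$ equals $\Psi(0)$ times a deterministic phase. Under $\theta\to\theta+s$ it is multiplied by $e^{2\pi is/b}$.

Let $\Psi_r(v)$ be its conditional expectation given the variables within distance $r$ of $v$. This local observable transforms in the same way, so it has mean zero. It converges to $\Psi(v)$ in mean square. For large fixed $r$ we conclude that

$$
|\langle\Psi_r(v)\overline{\Psi_r(0)}\rangle|\ge\tfrac12\qquad\text{for all }v .
$$

This is long-range positional order, and (b) is proved. A liquid has fast decay by Step 3 and cannot have such order. ∎

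Steps 3 and 4 use only the two invariances and the moment bounds. They apply equally to every ergodic component, outside a null set, in which the displacement symmetry is unbroken. A liquid therefore cannot occur as one of several coexisting phases either.

The idea that an absence of vortices forces slow decay goes back to Aizenman [11]. Step 4 adapts the argument of Aizenman, Goldstein and Lebowitz that bounded fluctuations break translation symmetry [12].

A weaker statement holds for every $\epsilon\ge0$. Take a square of side of order $|v|$ containing $0$ and $v$, and let $h$ be the unit electrical current from $0$ to $v$ inside it. Then $\sum h_e^2\le C\log(2+|v|)$. If the square contains no charge, $\theta_0(v)-\theta_0(0)\equiv\sum h_eA_e$. Equations (3) and (5) give

$$
\Big\langle\cos\frac{2\pi[\theta_0(v)-\theta_0(0)]}{b}\Big\rangle\ge1-\frac{C\log(2+|v|)}{b^2}-C|v|^2e^{-b^2/16}. \tag{10}
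$$

Even with no core energy, order along a wall thus persists to distances $e^{cl^2}$.

### C. Zero-point energy

We now consider Zaanen's string gas, which is (1) with $W(d)=0$ for $d\ge0$. Its mean spacing is $l=\langle d_j(v)\rangle$.

Let $\tilde\phi_j$ be $\phi_j$ minus its average over $\Lambda$, and put

$$
\psi_j=\tilde\phi_j-\tilde\phi_{j+1},\qquad M_j=\max_v\psi_j(v).
$$

The hard core says that the average of $d_j$ over $\Lambda$ is at least $M_j$. These $N$ averages can be integrated out exactly. It follows that $\min_vd_j(v)$ is an exponential variable of mean $1/(pV)$, independent of $\tilde\phi$. The field $\tilde\phi$ is left with the weight $\exp(-pV\sum_jM_j)$ relative to free walls.

Write $\mathsf E$ and $\mathsf P$ for expectation and probability for free walls, and define

$$
G(p)=-\frac1{NV}\log\mathsf E\,e^{-pV\sum_jM_j}.
$$

The function $G$ is concave, and $l=G'(p)+1/(pV)$. The steric zero-point energy per wall and per site is the Legendre transform $\Delta E=G-pG'$.

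**Theorem 2.** *For small $p$, uniformly in even $N$ and in $L\ge Cp^{-1/2}$,*

$$
\sqrt\pi\,l=\log\frac1p-\frac34\log\log\frac1p+O(1),\qquad
\Delta E\asymp p\asymp l^{-3/4}e^{-\sqrt\pi\,l}. \tag{11}
$$

*Proof.* Let

$$
\mu(R)=\frac{2}{\sqrt\pi}\log R-\frac{3}{4\sqrt\pi}\log\log R .
$$

Appendix B shows that, for $R$ a power of two between an absolute constant and $L/4$,

$$
\mathsf P\big(M_j\le\mu(R)+C\text{ for all }j\big)\ge e^{-CNV/R^2}, \tag{12}
$$

$$
\mathsf P\big(M_1\le\mu(R)-C\big)\le4e^{-cV/R^2}. \tag{13}
$$

Choose $R\asymp p^{-1/2}$. Then (12) gives $G(p)\le p\mu(R)+Cp$.

For the opposite bound, the $M_j$ with even $j$ are independent, and so are those with odd $j$. The Schwarz inequality gives

$$
\mathsf E\,e^{-pV\sum_jM_j}\le\big(\mathsf E\,e^{-2pVM_1}\big)^{N/2}.
$$

Divide the range of $M_1\ge0$ at the levels $t_k=\mu(2^{-k}R)-C$, ending with the level zero. Since $t_0-t_{k+1}\le C(k+1)$, equation (13) gives

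$$
\mathsf E\,e^{-2pVM_1}\le e^{-2pVt_0}\Big(1+4\sum_{k\ge0}e^{pV[C(k+1)-c4^k]}\Big)\le e^{-2pV(t_0-C)} .
$$

We have shown that $G(p)=p\,\mu(p^{-1/2})+O(p)$. By concavity,

$$
G(2p)-G(p)\le pG'(p)\le2[G(p)-G(p/2)].
$$

Hence $G'(p)=\mu(p^{-1/2})+O(1)$. This is the formula for $l$, and inverting it gives the formula for $p$. It also gives $\Delta E\le Cp$.

Finally, concavity implies $\Delta E\ge G(p')-p'G'(p)$ for every $p'$. If $p'$ is a sufficiently small fixed multiple of $p$, the right side is at least $p'$. ∎

The compression modulus is $K_x=-l\,dp/dl$. Averaged over a sufficiently wide fixed interval of spacings, it is therefore of order $l^{1/4}e^{-\sqrt\pi l}$. This excludes the stretched exponential of Ref. [2].

In our units the mean-field energy per wall in Ref. [3] is $l^{-1/4}e^{-\sqrt{2\pi}\,l}$, so both the decay rate and the power are changed. The rate changes because the neighboring walls also move. The power $3/4$ comes from the maximum of a logarithmically correlated field.

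### D. Long-range order

A positive modulus at uniform compression does not by itself establish order, since the array could be soft at other wave vectors. For $\rho$ a power of two, let $\Phi_j^\rho(v)$ be the mean of $\phi_j$ over the $\rho\times\rho$ square with corner $v$.

**Theorem 3.** *For the hard-core string gas at small $p$, in the limit $N,L\to\infty$,*

$$
\|\phi_j(v)-\Phi^\rho_j(v)\|=\Big(\frac{l}{4\sqrt\pi}\Big)^{1/2}+O\big(\sqrt{\log l}\big), \tag{14}
$$

*uniformly in $\rho\ge p^{-1/2}\log^2(1/p)$. For all $j,k,v,w$,*

$$
\Big\langle\cos\frac{2\pi[\phi_j(v)-\phi_k(w)-(j-k)l]}{Ql}\Big\rangle\ge1-\frac Cl . \tag{15}
$$

*Proof.* Each $M_j$ is convex, so the law $\nu$ of $\tilde\phi$ is a log-concave perturbation of the free Gaussian law. We use two facts that hold for every such law $\nu$, including the free law itself.

- *Brascamp–Lieb* [13]. The variance of a linear functional is at most its free value.
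- *Talagrand* [14]. Any law $\nu'$ can be coupled to $\nu$ so that the mean of $\sum_{j,e}[\nabla_e(\phi'_j-\phi_j)]^2$ is at most twice the relative entropy of $\nu'$ with respect to $\nu$.

We also need the following estimate, proved in Appendix C for $p\rho^2\ge3$:

$$
\|\Phi^\rho_{j+1}-\Phi^\rho_j-l\|\le\delta_\rho,\qquad \delta_\rho=C(p\rho^2)^{-1/3}\log\rho . \tag{16}
$$

First consider long wavelengths. Let $\rho_0$ be the smallest scale allowed in the theorem, and let $\rho=2^n\rho_0$. Put $Y_j=\Phi_j^\rho-\Phi_j^{2\rho}$. This variable has mean zero and free variance $O(1)$.

By Brascamp–Lieb, its average over $J$ consecutive walls has norm at most $CJ^{-1/2}$. By (16), $Y_j$ differs from that average by at most $CJ\delta_\rho$ in norm. Taking $J\asymp\delta_\rho^{-2/3}$ gives

$$
\|Y_j\|\le C\delta_\rho^{1/3}.
$$

Since $\delta_\rho\le C(n+1)4^{-n/3}$, the sum over $n$ converges. Thus $\|\Phi_j^{\rho_0}-\Phi_j^\rho\|\le C$ for all $\rho\ge\rho_0$.

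Next consider short wavelengths, and let $\rho_1\asymp p^{-1/2}$. The relative entropy of $\nu$ with respect to the free law is $NV\Delta E\le CpNV$. Talagrand's inequality couples the two so that the mean-square difference of gradients is at most $Cp$ per bond.

By the Poincaré inequality, $\|\phi_j-\Phi_j^{\rho_1}\|$ differs from its free value by at most $C\rho_1\sqrt p=O(1)$. The square of the free value is

$$
\frac1{2\pi}\log\rho_1+O(1)=\frac{l}{4\sqrt\pi}+O(\log l).
$$

The intermediate range contributes $\|\Phi_j^{\rho_1}-\Phi_j^{\rho_0}\|\le C\sqrt{\log l}$, again by Brascamp–Lieb. Adding the three ranges proves (14).

For (15), fix the two points and let $\rho\to\infty$. Then $\|\Phi_j^\rho(v)-\Phi_k^\rho(v)-(j-k)l\|\to0$ by (16). Also $\|\Phi_k^\rho(v)-\Phi_k^\rho(w)\|\to0$ by Brascamp–Lieb. By (14), the bracket in (15) has mean square at most $Cl$. Now use $\cos x\ge1-x^2/2$. ∎

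The squared Lindemann ratio is thus asymptotic to $1/(4\sqrt\pi\,l)$. The Debye–Waller factor tends to one as the array is diluted.

## III. Phase diagram and long-range interactions

Reference [3] places a liquid between the commensurate phase and the stripe solid for all wall masses. Theorem 1 removes this liquid from the model (2) whenever $\epsilon\ge\epsilon_0$.

The geometric-mean criterion also fails in the XY model for which it was proposed. That model has two couplings $J\propto l^2$ along the walls and one coupling $J'\propto lK_x$ across them. The infrared bound [15] states that its spontaneous magnetization $m_0$ satisfies

$$
1-m_0^2\le\int\frac{d^3k}{(2\pi)^3}\,\frac{1}{J(2-\cos k_y-\cos k_\tau)+J'(1-\cos k_x)} .
$$

Use $1-\cos k\ge2k^2/\pi^2$, and enlarge the $(k_y,k_\tau)$ domain to a disk of radius $\sqrt2\pi$. This gives

$$
1-m_0^2\le\frac{\pi}{8J}\Big[2+\log\Big(1+\frac{2J}{J'}\Big)\Big]. \tag{17}
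$$

The weak coupling enters only through a logarithm. For exponentially small $K_x$, the right side is $O(1/l)$, although $J^2J'\to0$.

For a power-law modulus $K_x\propto l^{-q}$, the right side is $O(l^{-2}\log l)$ for every exponent $q$. Hence the low-density melting predicted in Ref. [3] for $q>5$ does not occur. Equation (17) is only an application of a known inequality, and the robustness of order in layered XY models is familiar [16]. We include it to identify the step at which the earlier argument fails.

## IV. Discussions

The softness of a dilute stripe array does not make its dislocations cheap. Screw segments are suppressed by the elasticity of a single wall, at a cost of order $l^2$. Edge segments retain a line tension of the order of the core action, however small the compression modulus becomes. These facts exclude a liquid with a finite correlation length.

Three limitations should be stated.

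1. Theorem 1 requires $\epsilon\ge\epsilon_0$, and we have not optimized this constant. For smaller core action we have only the finite-distance bound (10) and the result (17) for the effective XY model.
2. With hard cores and dislocations both present, Theorem 1 gives either long-range order or slowly decaying strain correlations. We have not excluded the second alternative, which would include a critical phase of decoupled walls. Unconditional Bragg order is proved for the string gas without dislocations.
3. We have not treated melting at high density or the honeycomb structure.

Our results suggest that broadened incommensurate peaks at low wall density should be attributed to temperature, disorder or weakly bound dislocation cores. Dilution alone does not produce them by the mechanism proposed in Ref. [3].

## Appendix A: Reflection positivity

We use the chessboard estimate [17]. If a torus measure is reflection positive in all planes bounding a family of cells, the mean of a product of nonnegative cell functions is at most the geometric mean of their expectations when each is reflected to all cells.

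The measure (2) is invariant under reflection in a line of sites of $\Lambda$. Conditioned on the variables above the fixed lines, its two halves are independent. It is therefore reflection positive, which gives (4).

To prove (3), let $Z(h)$ be the partition function with $A_e^2$ replaced by $(A_e-h_e)^2$ on wall bonds. It suffices to show $Z(h)\le Z(0)$.

Cut $\Lambda$ between two adjacent rows of sites. Let $\theta^\pm$ and $Y^\pm$ be the site and bond variables in the slices on the two sides of the cut. Let $x$ denote the strains of the crossing bonds. The factor coupling the slices is

$$
\sum_{x\equiv\theta^+-\theta^-}\exp\Big(-\frac12|x-h|^2-\frac\epsilon b\,\big|Y^+-Y^--\nabla x\big|_1\Big).
$$

The function $e^{-\epsilon|t|/b}$ is the Fourier transform of a probability measure. Insert this representation, with conjugate variables $\omega$, and apply Poisson summation to $x$. The factor becomes

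$$
\int d\sigma(\omega,k)\;e^{-i(k+\nabla^T\omega)\cdot h}\;e^{i\omega\cdot(Y^+-Y^-)+ik\cdot(\theta^+-\theta^-)} .
$$

Here $\sigma$ is a finite positive measure independent of $h$, and the components of $k$ lie in $(2\pi/b)\mathbb Z$. The same formula holds at the opposite cut of the torus.

The Schwarz inequality now gives $Z(h)^2\le Z(h^+)Z(h^-)$. Here $h^\pm$ is obtained by reflecting $h$ from one half and setting it to zero on the crossing bonds.

Consider the finitely many fields whose entries are zero or plus or minus entries of $h$. Among those maximizing $Z$, choose one with the most zeros. If it had a nonzero entry, cutting through that bond would produce a maximizer with more zeros. Thus zero is a maximizer, proving (3). This last argument is the standard one of Refs. [15,17].

For the string gas (1), the Gaussian bond kernel is positive definite, also when the pressure depends on $j$. The overall shift can be regularized by a vanishing mass term. The chessboard estimate with single sites as cells then gives, for $F\ge0$ and $B\subset\Lambda$,

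$$
\Big\langle\prod_{v\in B}F(d_j(v))\Big\rangle\le\Big\langle\prod_{v\in\Lambda}F(d_j(v))\Big\rangle^{|B|/V}. \tag{A1}
$$

## Appendix B: Maximum of the gap field

Under $\mathsf P$, each $\psi=\psi_j$ is a zero-average Gaussian field with covariance $2(-\Delta)^{-1}$. A linear functional whose square is at most $\beta\sum_e(\nabla_e\psi)^2$ has variance at most $2\beta$.

On a square $B$ of side $R$, write $\psi=\psi^B+H$. The field $\psi^B$ has zero boundary values, and $H$ is the independent harmonic extension of the boundary values. We write $\psi_B$ for the mean of $\psi$ on $B$. Two standard facts will be used.

(i) The variables $\max\psi^B-\mu(R)$ are tight as $R$ varies [18].

(ii) For $x$ in the concentric square of side $3R/4$,

$$
|H(x)-\psi_B|^2\le C\sum_{e\subset B}(\nabla_e\psi)^2 .
$$

This follows from the bound $C/R$ on the Poisson kernel, together with the trace and Poincaré inequalities.

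Partition $\Lambda$ into $n=V/R^2$ squares of side $R$.

**Proof of (12).** For a square $B$ of the partition, apply the decomposition in the concentric square $B^+$ of side $2R$. Then

$$
\max_B|\psi-\psi_B|\le\max|\psi^{B^+}|+|(\psi^{B^+})_B|+\operatorname{osc}_BH .
$$

The first term is controlled by (i), and the second has bounded variance. By the interior estimate for harmonic functions, the third is at most $C$ times the average of $|H-\psi_{B^+}|$ on the square of side $3R/2$. Its mean is bounded by (ii). Hence

$$
\mathsf P\Big(\max_B|\psi-\psi_B|\le\mu(R)+C\Big)\ge\tfrac12 . \tag{B1}
$$

The Poincaré inequality on adjacent squares gives

$$
\sum_{B\sim B'}(\psi_B-\psi_{B'})^2\le C\sum_e(\nabla_e\psi)^2 .
$$

Fix one square $B_0$. The covariance of the differences $\psi_B-\psi_{B_0}$ is then at most $C$ times that of the pinned free field on the torus of $n$ squares.

The latter Gaussian has density at least $e^{-Cn}$ on $[-\frac12,\frac12]^{n-1}$. Indeed, its action there is at most $Cn$, and the determinant of the pinned Laplacian counts spanning trees and is at least one.

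Decreasing the covariance of a centered Gaussian increases the probability of a symmetric convex set [19]. Since the $\psi_B$ average to zero, we obtain

$$
\mathsf P\big(|\psi_B|\le1\text{ for all }B\big)\ge e^{-Cn}. \tag{B2}
$$

Royen's inequality [20] states that the centered Gaussian measure of an intersection of symmetric convex sets is at least the product of their measures. Apply it to (B1) for all $B$ and $j$, and to (B2) for all $j$. This proves (12).

**Proof of (13).** Pin $\psi$ at a boundary site of one square, decompose it in all squares simultaneously, and then subtract its average. The zero-average field becomes

$$
\psi=\sum_B\psi^B+H^\circ-s .
$$

Here $H^\circ$ is the harmonic part minus its average, and $s$ is the average of $\sum_B\psi^B$. The $\psi^B$ and $H^\circ$ are independent, and $\mathrm{Var}\,s\le C/n$.

Translate all squares to one reference square, and let $\bar H$ be the average of the $n$ translates of $H^\circ$. Let $B'$ be the concentric square of side $R/2$. For $x\in B'$, $\bar H(x)$ is the conditional expectation, given the boundary values, of

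$$
\frac1n\sum_B\big[H(x_B)-\psi_B\big],
$$

where $x_B$ is the translate of $x$ in $B$. By (ii), $\mathrm{Var}\,\bar H(x)\le C/n$.

For a function $g$ on $B'$, put $F(g)=\mathsf P(\psi^B+g\le t\text{ on }B')$. Marginals of log-concave functions are log-concave [13], so $F$ is log-concave. Therefore

$$
\mathsf P\Big(\sum_B\psi^B+H^\circ\le t\;\Big|\;H^\circ\Big)\le\prod_BF(H^\circ|_B)\le F(\bar H)^n .
$$

For a suitable constant $C_1$, we have $\max_{B'}\psi^B\ge\mu(R)-C_1$ with probability at least $2/5$. To see this, apply (i) to $\psi^{B'}$. At its maximizer, the independent harmonic remainder is nonnegative with probability at least $1/2$.

Let $\varpi$ be the law of the maximizer of $\psi^B$ in $B'$, and take $t=\mu(R)-C_1-3$. Then

$$
F(\bar H)\le\frac35+\frac19\int\bar H^2\,d\varpi .
$$

Jensen's inequality and the variance bound give $\mathsf E\exp(cn\int\bar H^2d\varpi)\le2$. Except on an event of probability $2e^{-cn}$, the integral is at most one and $F(\bar H)\le3/4$.

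Finally, $\mathsf P(s>1)\le e^{-cn}$. If $M_1\le t-1$ and $s\le1$, then $\sum_B\psi^B+H^\circ\le t$. Adding the three probabilities proves (13).

## Appendix C: Fluctuations of the mean gap

Change the pressure on the single gap $j$ to $p-s$, where $|s|\le p/2$. Its mean width is

$$
l(s)=\langle M_j\rangle_s+\frac1{(p-s)V}.
$$

Both terms increase with $s$. Put $\delta(s)=|l(s)-l(0)|$. We first show that

$$
\delta(s)\le C\Big(\frac1{pR^2}+|s|R^2\log R\Big)\qquad(2\le R\le L). \tag{C1}
$$

The two laws of $\tilde\phi$ differ by the factor $e^{sVM_j}$. Their symmetrized relative entropy is

$$
sV\big(\langle M_j\rangle_s-\langle M_j\rangle_0\big)\le|s|V\delta(s).
$$

Couple them by Talagrand's inequality, and average the coupling over translations of $\Lambda$. Let $d'$ be the gap with the larger mean and $d$ the other. Then $\chi=d'-d$ satisfies

$$
\langle\chi(v)\rangle=\delta(s),\qquad\langle(\nabla_e\chi)^2\rangle\le C|s|\delta(s).
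$$

Let $B$ be a square of side $R$, and evaluate $\chi$ where $d'$ is smallest in $B$. Since $d\ge0$,

$$
\chi_B\le\min_Bd'+\max_B|\chi-\chi_B| . \tag{C2}
$$

The minimum of $d'$ over $\Lambda$ is exponentially distributed, with rate at least $pV/2$. By (A1),

$$
\mathrm{Prob}\Big(\min_Bd'>x\Big)\le e^{-pR^2x/2}.
$$

The first term in (C2) therefore has mean at most $2/(pR^2)$. For the second, the lattice Sobolev inequality gives

$$
\max_B|\chi-\chi_B|^2\le C\log R\sum_{e\subset B}(\nabla_e\chi)^2 .
$$

Taking the mean of (C2), we find

$$
\delta(s)\le\frac2{pR^2}+C\big(|s|\,\delta(s)R^2\log R\big)^{1/2},
$$

which implies (C1).

Now let $X=\Phi_{j+1}^\rho-\Phi_j^\rho-l$, at the original pressure. By (A1) and the monotonicity of $l(s)$,

$$
\log\big\langle e^{s\rho^2X}\big\rangle\le\rho^2\int_0^s[l(s')-l(0)]\,ds'\le\rho^2|s|\,\delta(s).
$$

Put $t=p\rho^2\ge3$, and choose $s=\pm pt^{-2/3}$ and $R^2\asymp t^{1/3}/p$. Then (C1) gives

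$$
\big\langle e^{\pm t^{1/3}X}\big\rangle\le e^{C\log\rho}.
$$

Thus $t^{1/3}|X|$ exceeds $C\log\rho+x$ with probability at most $2e^{-x}$. This proves (16).
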